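\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}

\title{Exact $1/x$ Law and Adjustable Exponents in a Conservative Extension of the Bak--Tang--Wiesenfeld Sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We drive the Bak--Tang--Wiesenfeld sandpile with $N$ grains per time moment, let each cell topple at most once per moment, and merge simultaneous avalanches. We find the steady state exactly and prove that the merged events obey a power law on the whole range $1\ll s\ll L^2$, with exponent $\tau=1-N/(4\pi)$. Slow loading gives the truncated $1/x$ law without tuning, and loading concentrated near the boundary gives every exponent between $1$ and $3/2$.
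\end{abstract}

\section{Introduction}

Bak, Tang, and Wiesenfeld (BTW) proposed their sandpile as a system that becomes critical without any adjustment of parameters~\cite{btw}. Its mechanism consists of slow loading, conservative transport, and dissipation at the boundary. The mark of the critical state is a power-law segment $s^{-\tau}$ in the distribution of event sizes.

Isotropic sandpiles on the square lattice offer little choice of $\tau$: simulations give values of about $1.2$--$1.3$~\cite{biham}. Shapoval, Shapoval, and Shnirman~\cite{sss} looked for other exponents close to the BTW model. They added of order $\log L$ grains at a time to the $L\times L$ lattice and merged nearby avalanches into mega-avalanches. After the merging parameters were adjusted, their simulations showed a truncated $1/x$ distribution. They also suggested that exponents near $1$ might be made adjustable. Neither statement was proved.

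Rigorous results on planar avalanches are scarce. There are power-law lower bounds on their tails~\cite{bhj}, and Bou-Rabee~\cite{bourabee} recently proved that they are finite, with a logarithmic tail bound. The waves that make up an avalanche are better understood. Ivashkevich, Ktitarev, and Priezzhev~\cite{ikp} represented them by two-component spanning forests and obtained a $1/s$ law by a scaling argument. This law and its crossover to $s^{-3/2}$ near the boundary were checked numerically in~\cite{klgp}. Moment asymptotics and scaling limits for such forests are proved in~\cite{kkw,kk,bd}.

Sandpiles with a finite driving rate have been studied by simulation and scaling arguments~\cite{hk,cp}. Exponents that depend linearly on the rate are known for Barkhausen noise~\cite{abbm,wd}. Continuously varying exponents also occur in a directed sandpile with dissipation near the surface~\cite{ld}.

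The purpose of this paper is to prove both the $1/x$ law and the adjustability of the exponent for an isotropic extension of the BTW sandpile. The toppling rule is unchanged, and grains leave the pile only through the boundary. As in~\cite{sss}, we weaken the separation of time scales and merge events, but our rule is different and has no merging parameters. We obtain every exponent $\tau<3/2$, with sharp asymptotics.

\section{Model and Results}

\paragraph{Definitions.}
Let $V=\{1,\dots,L\}^2$, and let $d(x)$ be the distance from a cell $x$ to $\Z^2\setminus V$. A configuration assigns a height $h(x)\in\{0,1,2,3,4\}$ to each cell. A cell of height at least $4$ is unstable. When it topples, it passes one grain to each of its four neighbors, and grains passed outside $V$ are lost. Fix loading probabilities $q_x\in(0,1)$ and put $N=\sum_xq_x$. A time moment has two stages.
\begin{enumerate}
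\item \emph{Transport.} Unstable cells topple for as long as possible, but no cell topples twice within the moment.
\item \emph{Loading.} Each cell $x$ that has not toppled within the moment receives a grain with probability $q_x$, independently of the others.
\end{enumerate}
The heights are again at most $4$ at the end of the moment. As $N\to0$ on a fixed lattice, this is the BTW model, with one wave per moment.

\paragraph{Mega-avalanches and their size.}
Each cell that is unstable at the beginning of a moment starts an avalanche. We merge these avalanches into one mega-avalanche $W$, the set of cells that topple within the moment. The set $W$ does not depend on the order of topplings. Its size is $S=|W|$.

For a fixed bin ratio $\kappa>1$, define in the steady state
\[
F_L(s)=\PP(s/\kappa\le S<\kappa s\mid S>0),\qquad P_0=\PP(S=0).
\]
The function $F_L$ is the statistic used in~\cite{sss}, where $\kappa=1.2$.

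\paragraph{Probability distribution of the mega-avalanches.}
For a finite set $D\subset\Z^2$, let $\Delta_D$ be the matrix indexed by $D$ with entries $4$ on the diagonal, $-1$ for neighbors, and $0$ otherwise. Let $Q$ be the diagonal matrix of the $q_x$, restricted to $D$ when needed. The \emph{wired tree} of $D$ is the uniform spanning tree of the graph in which $\Z^2\setminus D$ is contracted to a sink. The \emph{branch} of a cell is its path to the sink. Following Dhar~\cite{dhar}, we call $h$ \emph{allowed} if every nonempty $A\subset V$ contains a cell whose height is at least its number of neighbors in $A$.

\begin{theorem}\label{t:steady}
The model has a unique steady state. It is supported on the allowed configurations, where
\[
\PP(h)=\frac1{\det(\Delta_V+Q)}\prod_{x:\,h(x)=4}q_x .
\]
For $Y\subset V$, let $T$ be the union of the branches from $Y$ in the wired tree of $V$. Then
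\begin{equation}\label{e:void}
\PP(W\cap Y=\emptyset)=P_0\,\EE\,\frac{\det(\Delta_{V\setminus T}+Q)}{\det\Delta_{V\setminus T}},
\qquad P_0=\frac{\det\Delta_V}{\det(\Delta_V+Q)}.
\end{equation}
\end{theorem}

By uniqueness, $F_L(s)$ is the long-run proportion observed from any initial configuration. In the remaining statements $M>0$ and $\kappa>1$ are fixed. The limits are taken as $s\to\infty$ and $s/L^2\to0$, at arbitrary speeds and uniformly in $0<N\le M$.

\begin{theorem}\label{t:bulk}
Let $q_x=N/L^2$ and $\theta=N/(4\pi)$. There is an absolute constant $a>0$ such that
\[
F_L(s)=(1+o(1))\,\frac{P_0}{1-P_0}\,\frac{a^\theta}{\Gamma(\theta)}\int_{s/\kappa}^{\kappa s}\sigma^{-\tau}\,d\sigma,
\qquad \tau=1-\frac N{4\pi}.
\]
Moreover, $\log(1/P_0)=\theta\,(\log L^2+O(1))$.
\end{theorem}

\begin{corollary}[$1/x$ law]
If the loading is uniform and $N\log L\to0$, then
\[
F_L(s)=(1+o(1))\,\frac{\log\kappa}{\log L}.
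\]
The same formula holds for the waves of the original BTW sandpile.
\end{corollary}

\begin{theorem}\label{t:edge}
Let $q_x$ be proportional to $d(x)^{-\beta}$, with a fixed $\beta\in(1,2)$. There is $c_\beta>0$ such that
\[
F_L(s)=(1+o(1))\,\frac{c_\beta N}{1-P_0}\int_{s/\kappa}^{\kappa s}\sigma^{-\tau}\,d\sigma,
\qquad \tau=\frac{1+\beta}2 .
\]
The ratio $N/(1-P_0)$ is bounded above and below by positive constants.
\end{theorem}

The rest of this section contains the proofs. Formula~\eqref{e:void} expresses the Laplace transform of $S$ through the Green's function of the complement of a random tree. We show that the spatial average of this function becomes deterministic, and then invert the transform.

\paragraph{Steady state.}
We use three facts about the Abelian sandpile on a multigraph with a sink~\cite{dhar,md}.
\begin{itemize}
\item A stable configuration is recurrent exactly when every nonempty set $A$ contains a vertex whose height is at least its number of edges into $A$. Equivalently, it passes the \emph{burning test}: adding one grain for each edge to the sink makes every vertex topple exactly once.
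\item There are as many recurrent configurations as spanning trees.
\item Adding given grains and relaxing permutes the recurrent configurations.
\end{itemize}
The auxiliary graph below builds on the extra edge to the sink of~\cite{ikp} and on the weighted sandpiles of~\cite{gab,jrs}.

\begin{proof}[Proof of Theorem~\ref{t:steady}]
With positive probability, no grain is added until the pile is stable, and then all heights are raised to $3$. One configuration is thus reachable from all others, so the steady state is unique.

By continuity we may assume $q_x=k_x/n$ with integers $0<k_x<n$. Form a multigraph $\cG$ by contracting $\Z^2\setminus V$ to a sink, giving each lattice edge multiplicity $n$, and joining each $x$ to the sink by $k_x$ further edges, called leaks. Take a uniform recurrent configuration $H$ on $\cG$, and write $H=nh+c$ with $0\le c(x)<n$.

A stable $H$ is recurrent exactly when $h$ is allowed. The remainder $c(x)$ has $n$ possible values if $h(x)\le3$, and $k_x$ values if $h(x)=4$. By the matrix-tree theorem, $\cG$ has $n^{|V|}\det(\Delta_V+Q)$ spanning trees. Hence $h$ has the stated law, and given $h$ the remainders are independent and uniform.

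Add $k_x$ grains to every $x$ and relax. This preserves the law of $H$. By comparison with the burning test, no cell topples twice. A cell with $j$ toppled neighbors can topple when $H+k_x+nj\ge4n+k_x$, that is, when $h+j\ge4$. So the toppled set is the set $W$ of our model.

Let $j$ now count the neighbors of $x$ in $W$. If $x\in W$, the new value of $H$ is $n(h-4+j)+c$. If $x\notin W$, it is $n(h+j)+c+k_x$. In the second case $h(x)\le3$, so $c+k_x\ge n$ with probability $q_x$, independently over such cells. Thus $h$ makes one step of our model, and its law is stationary.

Next fix $A\subset V$. Let $\cG_1$ consist of $A$, its inner edges, and its leaks. Let $\cG_2$ consist of $V\setminus A$, its inner edges, and its edges to the sink other than leaks. Run the burning test on $\cG$ in two stages, adding the grains of the leaks first. The first stage topples exactly $A$ and the second topples the rest if and only if
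\begin{itemize}
\item $H$ on $A$, lowered at each cell by the number of its edges not in $\cG_1$, is recurrent on $\cG_1$, and
\item $H$ on $V\setminus A$ is recurrent on $\cG_2$.
\end{itemize}
Here stability on $\cG_2$ is the condition that the first stage stops at $A$. The number of recurrent $H$ with $W=A$ is therefore the product of the numbers of spanning trees of $\cG_1$ and $\cG_2$. This product counts the spanning trees of $\cG$ in which $A$ is the set of cells whose branches end with a leak.

Consequently, $\PP(W\cap Y=\emptyset)$ is the probability that the branches from $Y$ in a uniform spanning tree of $\cG$ use no leak. They form a given leak-free lattice forest $t$ with probability $\det(\Delta_{V\setminus t}+Q)/\det(\Delta_V+Q)$. In the wired tree of $V$ they form $t$ with probability $\det\Delta_{V\setminus t}/\det\Delta_V$. Summing over $t$ gives~\eqref{e:void}, and $Y=V$ gives $P_0$.
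\end{proof}

From now on $Y$ is random. Each cell is \emph{marked}, that is, put in $Y$, with probability $1-e^{-\lambda}$, independently of everything else. We set $r=\lambda^{-1/2}$ and assume $1\le r\le L$. Write $G^t_D=(\Delta_D+tQ)^{-1}$ and $G_D=G_D^0$, extended by zero outside $D$. Since $\PP(W\cap Y=\emptyset)=\EE e^{-\lambda S}$, differentiating $\log\det(\Delta_D+tQ)$ in $t$ turns~\eqref{e:void} into
\begin{equation}\label{e:laplace}
\EE e^{-\lambda S}=P_0\,\EE\exp\Big(\int_0^1\sum_xq_x\,G^t_{V\setminus T}(x,x)\,dt\Big).
\end{equation}

\paragraph{The tree near a cell.}
Fix a cell $x$ and put $B_\rho=\{z\in\Z^2:|z-x|<\rho\}$. Walks are simple random walks, and $c,C$ denote positive constants that may depend on $M$ and $\beta$. We use Wilson's algorithm and Rayleigh monotonicity~\cite{lp}, and the following published facts. Items (a)--(c) and the discrete Harnack inequality can be found in~\cite{lawler,ll}.
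\begin{itemize}
\item[(a)] For $y\in B_\rho$ we have $G_{B_\rho}(x,y)=\frac1{2\pi}\log\frac{\rho}{1+|x-y|}+O(1)$. If $Z$ is the exit point from $D$ of a walk from $x$, then $G_D(x,x)=\frac1{2\pi}\EE\log|Z-x|+k_0+o(1)$ as the distance from $x$ to $\Z^2\setminus D$ grows. Here $k_0$ is a constant.
\item[(b)] (Beurling's estimate.) A walk started within distance $\rho\ge1$ of a connected set of diameter at least $R$ moves a distance $R$ without hitting it with probability at most $C(\rho/R)^{1/2}$.
\item[(c)] Let $A\subset B_\rho$ and $R\ge4\rho$. Condition a walk from a point of $A$ to leave $B_R$ before returning to $A$. Its exit law is within a factor $1+O(\frac\rho R\log\frac R\rho)$ of the exit law of an unconditioned walk from $x$.
\item[(d)] In a disc or half-disc, take finitely many lattice points that converge to distinct interior points as the mesh tends to zero. The union of their branches in the wired tree converges in law in the Hausdorff metric. This follows from \cite[Theorem~1.1, Corollary~1.2, and the remark after it]{lsw}; see also~\cite{schramm}.
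\end{itemize}
Lemmas~\ref{l:loop}, \ref{l:far}, and~\ref{l:local} are variants of known estimates~\cite{schramm,masson,blr}. We prove them in the form that we need.

\begin{lemma}\label{l:loop}
Let $1\le\rho<R$ and $B_R\subset D$. A given branch of the wired tree of $D$ visits $B_\rho$ after visiting the complement of $B_R$ with probability at most $C(\rho/R)^c$.
\end{lemma}

\begin{proof}
The branch is the loop-erasure of a walk stopped on leaving $D$. Suppose that the walk visits $B_\rho$, and let $\sigma$ be its last visit. After $\sigma$ it is a walk conditioned to avoid $B_\rho$. The probability of avoiding $B_\rho$ is positive and harmonic in $B_R\setminus B_\rho$. By Harnack's inequality, in each dyadic annulus between the radii $4\rho$ and $R/4$ the conditioned walk traces a circuit around $B_\rho$ with conditional probability at least $c$. So such a circuit exists except with probability $C(\rho/R)^c$.

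Let $\eta$ be the loop-erasure at time $\sigma$, and let $i$ be the least index such that $\eta(i)$ is visited at or after $\sigma$. The branch consists of $\eta[0,i]$ followed by points outside $B_\rho$. If $\eta[0,i]$ passed from the complement of $B_R$ to $B_\rho$, it would meet the circuit at an index smaller than $i$. This contradicts the choice of $i$.
\end{proof}

For $\rho\ge r$, let $T_\rho$ be the union of the branches from the marks in $B_\rho$. Given $T_\rho$, let $p_\rho$ be the largest probability, over starting points, that a walk visits both $B_{\rho/4}$ and the complement of $B_{\rho/2}$ before leaving $V\setminus T_\rho$.

\begin{lemma}\label{l:far}
Both $\EE p_\rho$ and $\PP(T\cap B_{\rho/4}\ne T_\rho\cap B_{\rho/4})$ are at most $Ce^{-c\sqrt{\rho/r}}$.
\end{lemma}

\begin{proof}
Put $j=\sqrt{\rho/r}$, which we may assume large. Cover $B_{\rho/2}$ by $O(j^2)$ squares of side about $jr$ inside $B_\rho$. Except with probability $Cj^2e^{-cj^2}$, each square contains a mark or a point outside $V$. The set $T_\rho\cup(\Z^2\setminus V)$ is connected. By (b), a walk from any point of $B_{\rho/2}$ then hits this set before moving a distance $Cjr$ with probability at least $1/2$. Crossing the annulus takes at least $cj$ such moves. This proves the first bound.

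For the second, run Wilson's algorithm from the marks in order of their distance from $x$. Put $\rho_k=2^k\rho$. A mark in $B_{2\rho_k}\setminus B_{\rho_k}$ adds a point of $B_{\rho/4}$ with conditional probability at most $p_{\rho_k}$. The number of these marks is independent of $T_{\rho_k}$ and has mean at most $C(\rho_k/r)^2$. Sum over $k\ge0$.
\end{proof}

Define
\[
g(x)=G_{V\setminus T}(x,x)-\frac1{2\pi}\log r ,
\]
and let $\xi$ be the distance from $x$ to $Y\cup(\Z^2\setminus V)$. Then $\PP(\xi>ur)\le e^{-cu^2}$ for $u\ge1$.

\begin{lemma}\label{l:moments}
For $R\ge1$,
\begin{equation}\label{e:cut}
0\le G_{V\setminus T}(x,x)-G_{(V\setminus T)\cap B_R}(x,x)\le C(\xi/R)^{1/2}.
\end{equation}
Also, $\EE e^{bg(x)}\le C_b$ for every $b>0$, and $\EE g(x)^4\le C+C\log_+^4(r/d(x))$.
\end{lemma}

\begin{proof}
Doubling the radius from $\rho$ to $2\rho$ increases the Green's function by at most the probability of leaving $B_\rho$ before leaving $V\setminus T$, times $\max_{z\notin B_\rho}G_{B_{2\rho}}(z,x)$. By (a) and (b), this is at most $C(\xi/\rho)^{1/2}$. Summation over $\rho=2^kR$ gives~\eqref{e:cut}. Taking $R=\max(\xi,r)$ gives $g(x)\le C+\frac1{2\pi}\log_+(\xi/r)$, and hence the exponential moments.

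For the lower tail put $r_0=\min(r,d(x))$. Let $1/r_0\le\delta\le1/4$ and $K\ge1$. There is a mark within distance $\sqrt\delta\,r_0$ of $x$ with probability at most $C\delta$. The branch of any mark farther away meets $B_{\delta r_0}$ with probability at most $C\delta^c$, by Lemma~\ref{l:loop}. Lemma~\ref{l:far} handles the marks outside $B_{Kr}$. Therefore
\[
\PP(T\cap B_{\delta r_0}\ne\emptyset)\le C\delta+CK^2\delta^c+Ce^{-c\sqrt K}.
\]
With $K$ a small power of $1/\delta$, the right side is at most $C\delta^{c'}$ for some $c'>0$. Off this event, (a) gives $G_{V\setminus T}(x,x)\ge\frac1{2\pi}\log(\delta r_0)-C$. For $\delta<1/r_0$ this inequality is trivial. So the negative part of $G_{V\setminus T}(x,x)-\frac1{2\pi}\log r_0$ has an exponential tail.
\end{proof}

The same argument without marks, together with (a), gives
\begin{equation}\label{e:GV}
G_V(x,x)=\frac1{2\pi}\log d(x)+O(1).
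\end{equation}

\begin{lemma}\label{l:local}
Let $y_1,\dots,y_k\in B_\rho$, $\ell\ge8$, $R=\ell^3\rho$, and $D\supset B_R$. Consider the intersection with $B_\rho$ of the branches from $y_1,\dots,y_k$. Its laws for the wired trees of $D$ and of $B_R$ differ in total variation by at most $Ck\ell^{-c}$.
\end{lemma}

\begin{proof}
Let $\omega$ be a simple path from $y_1$ to its first point $v$ outside $B_{\ell^2\rho}$. Let $e_D(u)$ be the probability that a walk from $u\in\omega$ leaves $D$ before returning to $\omega$. Contracting $\omega$ and applying Wilson's algorithm gives
\[
\PP_D(\text{the branch of $y_1$ begins with }\omega)
=\PP_D(\omega\subset\text{tree})\,\frac{e_D(v)}{\sum_{u\in\omega}e_D(u)} .
\]
The first factor is a product of effective resistances. By Rayleigh monotonicity it is at least its value for $B_R$. By (c), $e_D(u)$ equals $e_{B_R}(u)$ times a number independent of $u$, up to a factor $1+O(\ell^{-1}\log\ell)$. Thus the probability of every $\omega$ in $D$ is at least $1-C\ell^{-1}\log\ell$ times its probability in $B_R$. Both laws have total mass one, so the initial segments can be coupled to agree except with probability $C\ell^{-1}\log\ell$.

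By Lemma~\ref{l:loop}, neither branch returns to $B_{\ell\rho}$ after this segment, except with probability $C\ell^{-c}$. Use the same walks from $y_2,\dots,y_k$ in both domains. By (b), each hits $\omega$ before leaving $B_{\ell\rho}$, except with probability $C\ell^{-1/2}$. On these events the two trees agree in $B_\rho$.
\end{proof}

\begin{lemma}\label{l:limit}
Let $r\to\infty$ and $r/L\to0$.
\begin{itemize}
\item[(i)] The average $L^{-2}\sum_xg(x)$ converges in mean square to an absolute constant $g_*$.
\item[(ii)] Suppose that $d(x)/r\to u\in(0,\infty)$ and that the distance from $x$ to the corners, divided by $r$, tends to infinity. Then $\EE g(x)$ has a limit that depends only on $u$.
\end{itemize}
\end{lemma}

\begin{proof}
Put
\[
g_K(x)=G_{(V\setminus T_{4Kr})\cap B_{Kr}}(x,x)-\frac1{2\pi}\log r .
\]
By~\eqref{e:cut} and Lemma~\ref{l:far}, $g(x)-g_K(x)\to0$ in probability as $K\to\infty$, uniformly in $x$, $r$, and $L$.

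Suppose first that $d(x)\ge\varepsilon L$. For fixed $K$, the number of marks in $B_{4Kr}$ is tight. By Lemma~\ref{l:local}, we may compute $g_K(x)$ with the wired tree of $B_{K'r}$. The error in total variation vanishes as $K'\to\infty$.

Now fix $K$ and $K'$, and rescale by $r$. The marks converge to a Poisson process, so by (d) the union of their branches converges in law. By Lemma~\ref{l:loop}, the limit avoids the center almost surely. Realize this convergence almost surely. By (b), a walk that comes close to the limiting set hits the discrete set nearby with high probability. Donsker's theorem therefore shows that the exit law in (a) converges to that of Brownian motion. Hence $g_K(x)$ converges in law.

The approximation errors can be made arbitrarily small, so the laws of $g(x)$ satisfy the Cauchy criterion. Their limit does not depend on $x$, $L$, or $\varepsilon$. By Lemma~\ref{l:moments}, $\EE g(x)$ tends to its mean, which we call $g_*$.

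Next let also $d(x')\ge\varepsilon L$ and $|x-x'|\ge\varepsilon L$. Reveal the marks within distance $4Kr$ of $x'$ and their branches. These determine $g_K(x')$. By Lemma~\ref{l:loop}, they avoid $B_{K'r}$ with probability tending to one. On that event Wilson's algorithm continues in a domain $D\supset B_{K'r}$, and Lemma~\ref{l:local} applies to $D$. So $g(x)$ and $g(x')$ are asymptotically independent. By the fourth-moment bound, $\EE[(g(x)-g_*)(g(x')-g_*)]\to0$, uniformly over such pairs.

The other pairs form a fraction $O(\varepsilon)$ of all pairs. Lemma~\ref{l:moments} bounds $L^{-2}\sum_x\EE g(x)^4$, so by the Cauchy--Schwarz inequality they contribute $O(\sqrt\varepsilon)$. This proves (i).

For (ii), take the half-disc of radius $K'r$ in $V$ centered at the outside point nearest to $x$. A walk from $B_{4Kr}$ leaves it through the curved side with probability $O((K+u)/K')$. So we may compute $g_K(x)$ with the wired tree of this half-disc. The rest of the argument for a single cell is unchanged.
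\end{proof}

\paragraph{Uniform loading.}
We use the resolvent identity $G_D-G_D^t=tG_DQG_D^t$. The entries of these Green's functions are nonnegative and increase with $D$.

\begin{proof}[Proof of Theorem~\ref{t:bulk}]
For $D\subset V\cap B_R$, the resolvent identity and (a) give
\begin{equation}\label{e:mass}
0\le G_D(x,x)-G^t_D(x,x)\le\frac M{L^2}\sum_yG_{B_R}(x,y)^2\le\frac{CR^2}{L^2}.
\end{equation}
Taking $D=B_{d(x)}$ and using~\eqref{e:GV}, we get $G_V^t(x,x)=\frac1{2\pi}\log d(x)+O(1)$. The average of $\log d(x)$ over $V$ is $\log L+O(1)$. Hence
\[
\log(1/P_0)=\int_0^1\sum_xq_xG^t_V(x,x)\,dt=\theta\,(\log L^2+O(1)).
\]

Let $r\to\infty$ and $r/L\to0$, and put
\[
X=\frac1{L^2}\sum_x\int_0^1G^t_{V\setminus T}(x,x)\,dt-\frac1{2\pi}\log r .
\]
By~\eqref{e:cut} and~\eqref{e:mass} with $R=\sqrt{rL}$, we have $\EE[G_{V\setminus T}(x,x)-G^t_{V\setminus T}(x,x)]\to0$ uniformly in $x$ and $t$. So Lemma~\ref{l:limit}(i) gives $\EE|X-g_*|\to0$. Also $X\le L^{-2}\sum_xg(x)$, so Jensen's inequality and Lemma~\ref{l:moments} bound $\EE e^{bX}$ for every $b>0$. Since $|e^{Nz}-1|\le N|z|(1+e^{Mz})$, it follows that $\EE e^{N(X-g_*)}=1+o(N)$. With $a=e^{4\pi g_*}$, formula~\eqref{e:laplace} becomes
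\begin{equation}\label{e:transform}
\EE e^{-\lambda S}=P_0\,r^{N/2\pi}\,\EE e^{NX}=P_0\,(a/\lambda)^\theta e^{o(\theta)} .
\end{equation}

It suffices to treat sequences along which $\theta\to\theta_0\ge0$. Define a measure on $[0,\infty)$ by
\[
\nu(dz)=\frac{(1-e^{-z})\,\PP(S/s\in dz)}{\theta P_0(as)^\theta}.
\]
For fixed $u>0$, apply~\eqref{e:transform} with $\lambda=u/s$ and with $\lambda=(u+1)/s$:
\[
\int e^{-uz}\,\nu(dz)=\frac{u^{-\theta}-(u+1)^{-\theta}}\theta+o(1)\longrightarrow\int_u^{u+1}v^{-\theta_0-1}\,dv .
\]
The limit is the Laplace transform of $(1-e^{-z})z^{\theta_0-1}dz/\Gamma(1+\theta_0)$, also when $\theta_0=0$. By the extended continuity theorem~\cite[Section~XIII.1]{feller}, $\nu$ converges to this measure on bounded intervals. Dividing by $1-e^{-z}$ on $[1/\kappa,\kappa)$ gives
\[
\PP(s/\kappa\le S<\kappa s)=(1+o(1))\,\frac{\theta P_0(as)^\theta}{\Gamma(1+\theta)}\int_{1/\kappa}^\kappa z^{\theta-1}\,dz .
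\]
Substitute $\sigma=sz$ and divide by $1-P_0$.
\end{proof}

\begin{proof}[Proof of the Corollary]
If $N\log L\to0$, then $P_0/(1-P_0)\sim1/(\theta\log L^2)$ and $1/\Gamma(\theta)\sim\theta$, and the integral tends to $2\log\kappa$. This gives the formula.

As $N\to0$ at fixed $L$, a spanning tree of $\cG$ conditioned to contain a leak contains only one, with probability tending to one. So the law of $W$ given $S>0$ tends to that of the component of $x$, chosen uniformly among all pairs of a cell $x$ and a two-component forest rooted at $x$ and the sink. This is the law of a BTW wave~\cite{ikp,bhj}. Theorem~\ref{t:bulk} is uniform in $N$, so the formula passes to the limit.
\end{proof}

\paragraph{Loading near the boundary.}
We number the rows from a given side of $V$ and compare $V$ with the corresponding half-plane. A walk started in row $i$ moves a distance $\rho$ before leaving $V$ with probability at most $Ci/\rho$. For $z$ in row $i$, the one-dimensional Green's function gives
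\begin{equation}\label{e:row}
\sum_{y\text{ in row }j}G_V(z,y)\le\min(i,j).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:edge}]
There are at most $4L$ cells with $d(x)=j$, and $(4+o(1))L$ of them when $j=o(L)$. Hence $q_x=\varepsilon d(x)^{-\beta}$ with $\varepsilon\sim N/(4\zeta(\beta)L)$. Let $r\to\infty$ and $r/L\to0$, and put
\[
w(x)=G_V(x,x)-G_{V\setminus T}(x,x),\qquad \Psi_0=\sum_xq_xw(x).
\]
We claim that, with $d=d(x)$,
\begin{equation}\label{e:w}
\EE w(x)\le\frac{Cd}r\quad(d\le r),\qquad
\EE w(x)=\frac1{2\pi}\log\frac dr+O(1)\quad(d\ge r).
\end{equation}
The second statement follows from Lemma~\ref{l:moments} and~\eqref{e:GV}.

For the first, let $b$ be the branch of $y$ in the wired tree of a set $D$ containing $x$ and $y$. There are $G_D(x,x)\det\Delta_D$ forests rooted at $x$ and the sink. By Wilson's algorithm, $y$ is joined to $x$ in a fraction $G_D(x,y)/G_D(x,x)$ of them. Sorting the others by the branch of $y$ gives
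\[
\EE G_{D\setminus b}(x,x)=G_D(x,x)-G_D(x,y).
\]
Order the cells by their distance from $x$. Let $D_y$ be $V$ without the branches of the marks preceding $y$. Adding the branches one at a time, we get
\[
\EE w(x)\le\lambda\sum_y\EE G_{D_y}(x,y).
\]
By~\eqref{e:row}, the cells $y\in B_{8r}$ contribute at most $Cdr$ to the sum. Now take $\rho=2^kr$ with $k\ge3$ and $y\in B_{2\rho}\setminus B_\rho$, so that $D_y\subset V\setminus T_\rho$. The walk from $x$ leaves $B_{\rho/8}$ while still in $V$ with probability at most $Cd/\rho$. It then leaves $B_{\rho/2}$ while still in $V\setminus T_\rho$ with probability at most $p_\rho$. By~\eqref{e:row}, its remaining expected time in $B_{2\rho}$ is at most $C\rho^2$. These cells therefore contribute at most $Cd\rho\,\EE p_\rho$. Summing with Lemma~\ref{l:far} proves~\eqref{e:w}.

Under the hypotheses of Lemma~\ref{l:limit}(ii), the method of images gives $G_V(x,x)-\frac1{2\pi}\log r\to\frac1{2\pi}\log2u+k_0$. So $\EE w(x)$ tends to some $w_*(u)\ge0$. The cells near the corners form a vanishing fraction of those with $d(x)=\lceil ur\rceil$. Since $1<\beta<2$, the bounds~\eqref{e:w} justify dominated convergence:
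\begin{equation}\label{e:mean}
\EE\Psi_0=(C_\beta+o(1))\,Nr^{1-\beta},\qquad
C_\beta=\frac1{\zeta(\beta)}\int_0^\infty u^{-\beta}w_*(u)\,du .
\end{equation}
They also show that $0<C_\beta<\infty$.

By~\eqref{e:laplace}, $\EE e^{-\lambda S}=\EE e^{-\Psi}$, where
\[
\Psi=\int_0^1\sum_xq_x\big[G_V^t(x,x)-G^t_{V\setminus T}(x,x)\big]\,dt\ge0 .
\]
From~\eqref{e:GV} and~\eqref{e:row} we have $\sum_xq_xG_V(x,x)\le CN$ and $\sum_yq_yG_V(x,y)\le CNL^{1-\beta}$. The resolvent identity and the bound $G_V(x,y)\le G_V(x,x)$ then give
\[
|\Psi-\Psi_0|\le\sum_{x,y}q_xq_yG_V(x,y)^2\le CN^2L^{1-\beta}=o(Nr^{1-\beta}).
\]

Put $\alpha=(\beta-1)/2$, and choose $\alpha'$ with $\alpha<\alpha'<\min(1/2,\beta-1)$. Since $0\le w(x)\le C\log2d$, \eqref{e:w} implies $(\EE w(x)^2)^{1/2}\le C(d/r)^{\alpha'}\log2d$. By Minkowski's inequality, $\EE\Psi_0^2\le CN^2r^{-2\alpha'}=o(Nr^{1-\beta})$. Combining these bounds with~\eqref{e:mean},
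\[
1-\EE e^{-\lambda S}=\EE\Psi+O(\EE\Psi^2)=(C_\beta+o(1))\,N\lambda^\alpha .
\]

The Laplace transform of the measure $(1-e^{-z})s^\alpha N^{-1}\PP(S/s\in dz)$ thus tends to $C_\beta((u+1)^\alpha-u^\alpha)$. This is the transform of $(1-e^{-z})c_\beta z^{-1-\alpha}dz$ with $c_\beta=\alpha C_\beta/\Gamma(1-\alpha)$. The continuity theorem gives the stated law, with $\tau=1+\alpha$. Finally, $1/5\le G_V^t(x,x)\le G_V(x,x)$ gives $N/5\le\log(1/P_0)\le CN$, which bounds $N/(1-P_0)$.
\end{proof}

\section{Discussion and Conclusion}

The exponent in Theorem~\ref{t:bulk} has a simple interpretation. Suppose that events of size $s$ occurred independently at the rate $N/(4\pi s)$ per moment. No event would exceed $s$ with probability about $(s/L^2)^{N/4\pi}$, and the total size would follow a generalized Dickman law, as for logarithmic combinatorial structures~\cite{abt}. This picture is only a heuristic, because simultaneous avalanches share one pile. The proof does not assume independence. It uses the exact identity~\eqref{e:laplace} and the self-averaging in Lemma~\ref{l:limit}. Likewise, the exponent in Theorem~\ref{t:edge} can be anticipated by averaging the crossover formula of~\cite{klgp} over the loading profile.

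Several features reported in~\cite{sss} appear here as consequences of the rules. The power-law segment extends to sizes of order $L^2$, and the $1/x$ law carries the factor $1/\log L$. By Theorem~\ref{t:steady}, a cell is unstable with probability $q_xG_V^1(x,x)$. Under uniform loading, a moment therefore contains $\frac N{2\pi}(\log L+O(1))$ avalanches on average, although $N$ is bounded. The model also stays close to its origin: conditioned on the absence of unstable cells, its steady state is exactly the BTW steady state, for any loading.

Our results concern the model defined above. They do not decide whether the particular merging rule of~\cite{sss} keeps its $1/x$ segment as $L\to\infty$, and they do not give the exponent of complete BTW avalanches. They hold for bins of any fixed ratio $\kappa>1$, and we have not proved a local law for individual sizes.

In conclusion, a conservative isotropic extension of the BTW sandpile has a provable truncated $1/x$ distribution, which requires only that the loading be slow. The loading rate moves the exponent through all values below $1$, and the loading profile moves it through all values between $1$ and $3/2$. This realizes the adjustable exponents anticipated in~\cite{sss} on both sides of $1$.

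\end{document}
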